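\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Boolean algebras of conditionals, plausibility\\ and the exact scope of canonical extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flaminio, Godo and Hosni proved that a positive probability $P$ on a finite Boolean algebra extends to a probability on its Boolean algebra of conditionals which gives $(a\mid b)$ the value $P(a\wedge b)/P(b)$. We determine how far this theorem goes. It holds for Dempster--Shafer plausibility functions on arbitrary Boolean algebras, null antecedents included, and exactly one way of extending is compatible with embeddings. Conversely, apart from a degenerate case, the plausibility functions are the largest class of capacities, closed under mixing with probabilities, for which the theorem is true. Without any closure assumption there is still a largest class, whose members on finite algebras are the products of possibility measures. Under the generalised Bayes rule plausibility functions extend again, and the $k$-alternating capacities extend within their own class only for $k=1$ and $k=\infty$.
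\end{abstract}

\section{Introduction and motivation}

A conditional measure of uncertainty has two arguments, an event and a supposition. An old question asks whether it can be read as an ordinary measure of a single object, the conditional ``$a$ given $b$''. Lewis \cite{Lewis} showed that this object cannot in general be one of the original events. Van Fraassen \cite{vF}, and later Goodman and Nguyen \cite{GN}, located it in an infinite product space.

Flaminio, Godo and Hosni \cite{FGH} gave an algebraic answer. They associate with a Boolean algebra $\bA$ a \emph{Boolean algebra of conditionals} $\cC(\bA)$, defined without reference to any measure. Their main theorem \cite[Theorem 6.13]{FGH} says that if $\bA$ is finite and $P$ is a positive probability on $\bA$, then a certain probability $\mu_P$ on $\cC(\bA)$, the \emph{canonical extension} of $P$, satisfies
\begin{equation}\label{eq:FGH}
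\mu_P(a\mid b)=\frac{P(a\wedge b)}{P(b)}\qquad(b\neq\bot).
\end{equation}

The theorem has three hypotheses: finiteness, positivity and additivity. Flaminio, Gilio, Godo and Sanfilippo \cite{FGGS} removed the second by treating full conditional probabilities on finite algebras. As for the third, the concluding section of \cite{FGH} asks for analogues for other uncertainty measures, among them possibility measures, belief and plausibility functions, and imprecise probabilities. Flaminio, Godo and Ugolini \cite{FGU} settled the case of possibility measures on finite algebras. To our knowledge the case of belief and plausibility functions has remained open.

We consider all monotone set functions at once, and ask:
\begin{itemize}
\item[(i)] for which classes of uncertainty measures does every member have an extension, in the same class, that satisfies \eqref{eq:FGH}?
\item[(ii)] what singles out the canonical extension among the solutions of \eqref{eq:FGH}?
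\end{itemize}

\subsection*{Structure and summary of contributions}

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:canonical} we remove the three hypotheses together. Every conditional plausibility $\varphi$ on an arbitrary Boolean algebra $\bA$ extends to a plausibility function $\mu_\varphi$ on $\cC(\bA)$ with
\[
\mu_\varphi(a\mid b)=\varphi(a\mid b)\qquad(b\neq\bot),
\]
and $\varphi\mapsto\mu_\varphi$ is the only such assignment that commutes with embeddings (Theorem \ref{thm:main}). For a positive probability on a finite algebra it returns $\mu_P$. This answers (ii).

Section \ref{sec:ratio} addresses (i). There is a largest class with the required property: it consists of the capacities whose logarithm is completely alternating (Theorem \ref{thm:largest}). If the class is to be closed under mixing with probabilities, then on algebras with more than four elements it can contain nothing but plausibility functions (Theorem \ref{thm:convex}). Thus \eqref{eq:FGH} characterises the measures of Dempster--Shafer theory, and the range of Theorem \ref{thm:main} is optimal among such classes.

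Non-additive measures have a second standard conditioning rule, the generalised Bayes rule, which is the subject of Section \ref{sec:bayes}. Plausibility functions extend under this rule too, and they form the largest class of $3$-alternating capacities, closed under direct sums, that does so (Theorem \ref{thm:bayes}). Section \ref{sec:related} compares our results with earlier ones, and Section \ref{sec:conclusion} lists what is left open. The more technical proofs are in the Appendix.

\section{Preliminaries: conditionals and capacities}\label{sec:prelim}

Boolean algebras have at least two elements, and probabilities are finitely additive. We write $A$ for the universe of $\bA$ and $A'=A\setminus\{\bot\}$. A finite algebra is identified with the power set $2^\Omega$ of its set of atoms, and braces around singletons are often omitted.

\subsection{Boolean algebras of conditionals}\label{sub:BAC}

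The Boolean algebra $\cC(\bA)$ of \cite{FGH}, with operations $\sqcap,\sqcup,{\sim}$, is generated by the symbols $(a\mid b)$, for $a\in A$ and $b\in A'$, subject to the relations
\begin{gather*}
(b\mid b)=\top,\qquad (a\mid b)\sqcap(a'\mid b)=(a\wedge a'\mid b),\qquad {\sim}(a\mid b)=(\neg a\mid b),\\
(a\wedge b\mid b)=(a\mid b),\qquad (a\mid b)\sqcap(b\mid c)=(a\mid c)\ \text{ if }a\le b\le c.
\end{gather*}
Let $\Lin(\Omega)$ be the set of linear orders on $\Omega$, written as lists. We use the following description.

\begin{proposition}[{\cite[Theorem 4.4 and Proposition 4.7]{FGH}}]
For finite $\Omega$, the algebra $\cC(2^\Omega)$ is isomorphic to the power set of $\Lin(\Omega)$. The conditional $(a\mid b)$ corresponds to the set of orders in which the first element of $b$ belongs to $a$.
\end{proposition}

For disjoint $a,c$, not both $\bot$, put $[a,c]=(a\mid a\vee c)$. Every $(a\mid b)$ has this form. In the finite case $[a,c]$ is the set of orders in which some element of $a$ precedes all elements of $c$. Hence, for $c\ne\emptyset$ disjoint from $a$ and $a'$,
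\begin{equation}\label{eq:join}
[a\cup a',c]=[a,c]\cup[a',c].
\end{equation}

An embedding $h:\bB\to\bA$ induces a homomorphism $\cC(h):(a\mid b)\mapsto(ha\mid hb)$. If $\bA=2^\Omega$ and $\bB=2^{\Omega'}$ are finite, then $h=q^{-1}$ for a surjection $q:\Omega\to\Omega'$. Let $q_*:\Lin(\Omega)\to\Lin(\Omega')$ apply $q$ to a list and keep the first occurrence of each point. On generators one sees that $\cC(h)(t)=q_*^{-1}(t)$. As $q_*$ is onto, $\cC(h)$ is injective.

For arbitrary $\bA$, a term involves finitely many generators, and an equality between terms follows from finitely many of the relations. Therefore $\cC(\bA)$ is the directed union of the algebras $\cC(\bB)$, where $\bB$ ranges over the finite subalgebras of $\bA$.

\subsection{Capacities}

A \emph{capacity} on $\bA$ is a monotone map $\varphi:A\to[0,1]$ with $\varphi(\bot)=0$ and $\varphi(\top)=1$. For a real function $f$ and $j\ge1$ put
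\[
D_jf(a;b_1,\dots,b_j)=\sum_{I\subseteq\{1,\dots,j\}}(-1)^{|I|+1}f\Big(a\vee\bigvee_{i\in I}b_i\Big).
\]
Thus $D_1f(a;b)=f(a\vee b)-f(a)$ and
\begin{equation}\label{eq:rec}
D_{j+1}f(a;b_1,\dots,b_j,c)=D_jf(a;b_1,\dots,b_j)-D_jf(a\vee c;b_1,\dots,b_j).
\end{equation}
Following Choquet \cite{Choquet}, $f$ is \emph{$k$-alternating} if $D_jf\ge0$ for $1\le j\le k$, and \emph{$\infty$-alternating}, or \emph{completely alternating}, if this holds for all $j$. So $2$-alternating means monotone and submodular. A \emph{plausibility function} is a completely alternating capacity, and its conjugate $a\mapsto1-\varphi(\neg a)$ is a \emph{belief function} \cite{Dempster,Shafer}. A \emph{possibility measure} is a capacity with $\varphi(a\vee b)=\max(\varphi(a),\varphi(b))$.

Let $\Omega$ be finite and $f:2^\Omega\to\mathbb R$ with $f(\emptyset)=0$. By M\"obius inversion there is a unique real function $m$ on the non-empty subsets of $\Omega$, the \emph{mass} of $f$, such that $f(a)=\sum_{X\cap a\neq\emptyset}m(X)$. By inclusion--exclusion,
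\begin{equation}\label{eq:mass}
D_jf(a;b_1,\dots,b_j)=\sum\{m(X): X\text{ misses }a\text{ and meets each }b_i\}.
\end{equation}
Hence a capacity $\varphi$ on $2^\Omega$ is a plausibility function iff $m\ge0$. In that case $\varphi(a)$ is the probability that a random set with law $m$ meets $a$.

\begin{remark}\label{rem:atoms}
We have $D_jf(a;b\vee b',\dots)=D_jf(a;b,\dots)+D_jf(a\vee b;b',\dots)$. Moreover $D_jf$ vanishes if some $b_i\le a$, and a repeated argument $b_i$ may be deleted. So on a finite algebra $D_jf(a;\dots)$ is a sum of terms $D_if(a';x_1,\dots,x_i)$ with $1\le i\le j$, $a'\supseteq a$, and $x_1,\dots,x_i$ distinct points outside $a'$. It suffices to check alternation on such terms.
\end{remark}

\begin{example}\label{ex:theta}
Let $k\ge2$ and $|\Omega|=k+1$. Give mass $1/k$ to every $k$-element subset and mass $-1/k$ to $\Omega$, and call the resulting function $\vartheta_k$. For distinct points outside $a$, the number $D_j\vartheta_k(a;x_1,\dots,x_j)$ equals $(k-j)/k$ if $a=\emptyset$, and is a sum of non-negative masses otherwise. So $\vartheta_k$ is a $k$-alternating capacity but not a plausibility function.
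\end{example}

\section{Conditional plausibilities as simple plausibilities on $\cC(\bA)$}\label{sec:canonical}

\subsection{The canonical extension}

For a plausibility function, the ratio $\varphi(a\wedge b)/\varphi(b)$ is Dempster's rule of conditioning. In order to cover null antecedents we use its axiomatic form; see for instance \cite{PV}.

\begin{definition}
A \emph{conditional plausibility} on $\bA$ is a map $\varphi:A\times A'\to[0,1]$ such that
\begin{enumerate}[(i)]
\item $\varphi(\cdot\mid b)$ is a plausibility function for every $b\in A'$;
\item $\varphi(a\mid b)=\varphi(a\wedge b\mid b)$;
\item $\varphi(a\mid c)=\varphi(a\mid b)\,\varphi(b\mid c)$ whenever $a\le b\le c$ and $b\ne\bot$ (the chain rule).
\end{enumerate}
It is a \emph{conditional probability} if every $\varphi(\cdot\mid b)$ is additive.
\end{definition}

\begin{remark}\label{rem:complete}
Every plausibility function $\varphi$ gives rise to a conditional plausibility, additive if $\varphi$ is, with $\varphi(a\mid b)=\varphi(a\wedge b)/\varphi(b)$ whenever $\varphi(b)>0$. Indeed, well-order the ultrafilters of $\bA$, and for null $b$ let $\varphi(\cdot\mid b)$ be the indicator of the first ultrafilter containing $b$. The chain rule is clear if $\varphi(b)>0$, and reads $0=0$ if $\varphi(b)=0<\varphi(c)$. If $\varphi(c)=0$, then either the first ultrafilter containing $c$ is also the first containing $b$, or both sides vanish.
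\end{remark}

Let $\varphi$ be a conditional plausibility on a finite algebra $2^\Omega$. Write $m_b$ for the mass of $\varphi(\cdot\mid b)$. Since $\varphi(\neg b\mid b)=0$, it is a probability distribution on the non-empty subsets of $b$. We generate a random ordered partition of $b$ by drawing a block $X_1$ from $m_b$, then $X_2$ from $m_{b\setminus X_1}$, and so on until $b$ is exhausted. Its law is
\[
\pi_b(X_1,\dots,X_r)=\prod_{i=1}^r m_{X_i\cup\dots\cup X_r}(X_i).
\]
The empty set has only the empty partition, of probability $1$. For $\sigma=(X_1,\dots,X_r)$, let $L(\sigma)$ be the set of all linear orders that list first the points of $X_1$, then those of $X_2$, and so on.

\begin{definition}\label{def:canonical}
The \emph{canonical extension} of $\varphi$ is the plausibility function on $\cC(2^\Omega)$ given by
\[
\mu_\varphi(t)=\sum\{\pi_\Omega(\sigma):L(\sigma)\cap t\neq\emptyset\}.
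\]
\end{definition}

If $\varphi$ is a conditional probability $P$, all blocks are singletons. Then $\mu_P$ is the probability with
\begin{equation}\label{eq:product}
\mu_P(x_1x_2\dots x_n)=\prod_{i=1}^nP(x_i\mid\{x_i,\dots,x_n\}),
\end{equation}
which is the definition used in \cite{FGH,FGGS}. This product formula does not survive the loss of additivity.

\begin{example}
Let $\Omega=\{1,2,3\}$, and let $\varphi$ be obtained by Dempster's rule from the mass $m(\{1,2\})=m(\{2,3\})=1/2$. Then $\mu_\varphi$ has mass $1/2$ on each of $\{123,213\}$ and $\{231,321\}$. Only the first of these meets $(1\mid\{1,3\})$, so this conditional has plausibility $1/2=\varphi(1\mid\{1,3\})$. The order $132$ has plausibility $0$, whereas \eqref{eq:product} would give $1/4$. In particular $\mu_\varphi$ need not be positive when $\varphi$ is.
\end{example}

Two properties of the distributions $\pi_b$ are needed. The \emph{trace} $\sigma|_b$ of an ordered partition is obtained by intersecting its blocks with $b$ and deleting the empty ones. For a map $q$, the ordered partition $q_*\sigma$ has the blocks $q(X_i)\setminus\bigcup_{j<i}q(X_j)$, again with empty ones deleted. For an embedding $h$ we write $\varphi^h(a\mid b)=\varphi(ha\mid hb)$; this is a conditional plausibility.

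\begin{lemma}\label{lem:trace}
Let $\varphi$ be a conditional plausibility on a finite algebra $2^\Omega$.
\begin{enumerate}[(i)]
\item If $b\subseteq c\subseteq\Omega$ and $\sigma$ has law $\pi_c$, then $\sigma|_b$ has law $\pi_b$.
\item Let $q:\Omega\to\Omega'$ be onto, let $h=q^{-1}$, and let $\pi'_b$ be the distributions defined by $\varphi^h$. If $b\subseteq\Omega'$ and $\sigma$ has law $\pi_{hb}$, then $q_*\sigma$ has law $\pi'_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:canonical}.
\end{proof}

\subsection{Existence and uniqueness}

Agreement on the conditionals $(a\mid b)$ does not determine an extension. For a positive $P$ on four points, one may add a small $\eps$ to the probabilities of $1234$ and $2143$ and subtract it from those of $1243$ and $2134$. This changes no value $\mu_P(a\mid b)$, as is well known in random utility theory \cite{Fishburn}. The missing requirement is that the value of a compound conditional should depend only on the events that occur in it, and not on the ambient algebra.

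\begin{definition}
An \emph{extension rule} assigns to every conditional plausibility $\varphi$, on every Boolean algebra $\bA$, a plausibility function $\rho_\varphi$ on $\cC(\bA)$, in such a way that
\begin{itemize}
\item[(E1)] $\rho_\varphi(a\mid b)=\varphi(a\mid b)$ for all $a\in A$ and $b\in A'$;
\item[(E2)] $\rho_{\varphi^h}=\rho_\varphi\circ\cC(h)$ for every embedding $h:\bB\to\bA$.
\end{itemize}
\end{definition}

The definition contains no independence assumption and no continuity assumption.

\begin{lemma}\label{lem:unique}
Any two extension rules agree on finite algebras.
\end{lemma}
\begin{proof}
See Appendix \ref{app:canonical}.
\end{proof}

\begin{theorem}\label{thm:main}
There is exactly one extension rule $\varphi\mapsto\mu_\varphi$. On finite algebras it is given by Definition \ref{def:canonical}. If $\varphi$ is a conditional probability, then $\mu_\varphi$ is a probability, which is positive when $\varphi(\cdot\mid\top)$ is.
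\end{theorem}
\begin{proof}
First let $\bA=2^\Omega$ be finite, and let $\sigma$ have law $\pi_\Omega$. The set $L(\sigma)$ meets $(a\mid b)$ iff the first block of $\sigma|_b$ meets $a$. By Lemma \ref{lem:trace}(i) that block has law $m_b$, which gives (E1).

Let $h=q^{-1}$ be an embedding into $\bA$. We have $q_*(L(\sigma))=L(q_*\sigma)$, because the points whose first preimage lies in $X_i$ can be made to appear in any order by ordering $X_i$ suitably. So $L(\sigma)$ meets $q_*^{-1}(t)$ iff $L(q_*\sigma)$ meets $t$. Now Lemma \ref{lem:trace}(ii) gives (E2).

For arbitrary $\bA$ and $t\in\cC(\bA)$, choose a finite subalgebra $\bB$ with $t\in\cC(\bB)$, and put $\mu_\varphi(t)=\mu_{\varphi|\bB}(t)$. By the finite case of (E2) this does not depend on $\bB$. Each instance of (E1), of (E2) and of the alternation inequalities involves finitely many elements, so it follows from the finite case. The same is true of additivity and positivity, which in the finite case are read off from \eqref{eq:product}.

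Finally, by (E2) an extension rule is determined by its values on finite algebras. Uniqueness therefore follows from Lemma \ref{lem:unique}.
\end{proof}

By conjugation, the belief function $t\mapsto1-\mu_\varphi({\sim}t)$ gives $(a\mid b)$ the value $1-\varphi(\neg a\mid b)$, which is Dempster's conditional belief.

\section{The capacities that admit the ratio formula}\label{sec:ratio}

We turn to question (i). Classes of capacities are understood to be closed under isomorphism.

\begin{definition}
A \emph{ratio extension} of a capacity $\varphi$ on $\bA$ is a capacity $\Phi$ on $\cC(\bA)$ such that
\[
\Phi(a\mid b)=\frac{\varphi(a\wedge b)}{\varphi(b)}\qquad\text{whenever }\varphi(b)>0.
\]
A class $\cK$ has the \emph{ratio property} if every member of $\cK$ has a ratio extension in $\cK$.
\end{definition}

The theorem of \cite{FGH} shows that the positive probabilities on finite algebras have the ratio property. By Theorem \ref{thm:main} and Remark \ref{rem:complete}, so do all probabilities and all plausibility functions.

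\subsection{The largest class}

Call a capacity $\varphi$ \emph{log-$k$-alternating} if $D_j\log\varphi(a;b_1,\dots,b_j)\ge0$ whenever $1\le j\le k$ and $\varphi(a)>0$. Every capacity is log-$1$-alternating. Let $\cL$ be the class of capacities that are log-$k$-alternating for all $k$.

\begin{lemma}\label{lem:L}
For a function $\varphi$ on a finite algebra $2^\Omega$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\varphi\in\cL$;
\item there are weights $w(X)\in[0,1]$, for $\emptyset\ne X\subseteq\Omega$, with $w(\Omega)=0$ and $\varphi(a)=\prod_{X\cap a=\emptyset}w(X)$ for all $a$;
\item $\varphi$ is a pointwise product of one or more possibility measures, finite in number.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tools}
Let $u$ be a $[0,1]$-valued function defined on a set of pairs $(a,c)\ne(\bot,\bot)$ of disjoint elements of $\bA$, including $(\top,\bot)$ and $(\bot,\top)$. For a subalgebra $\bB$, say that a function $\Phi$ on $\cC(\bB)$ \emph{realises} $u$ if $\Phi[a,c]=u(a,c)$ for all pairs from $\bB$ in the domain of $u$.
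\begin{enumerate}[(i)]
\item Suppose that, wherever defined, $u(\bot,c)=0$, $u(a,\bot)=1$, and $u(a,c)\le u(a',c')$ for $a\le a'$ and $c'\le c$. Then some capacity on $\cC(\bA)$ realises $u$.
\item Let $\cK$ be $\cL$ or the class of plausibility functions. If a member of $\cK$ realises $u$ on $\cC(\bB)$ for each finite subalgebra $\bB$, then a member of $\cK$ realises $u$ on $\cC(\bA)$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix \ref{app:ratio}. The next result says that passing from events to conditionals costs one order of alternation.

\begin{proposition}\label{prop:cost}
If $\varphi$ has a log-$k$-alternating ratio extension, then $\varphi$ is log-$(k+1)$-alternating. Moreover, a capacity has a ratio extension iff it is log-$2$-alternating.
\end{proposition}
\begin{proof}
Let $\Phi$ be a log-$k$-alternating ratio extension. By restriction we may assume that $\bA$ is finite. Let $\varphi(a)>0$, and let $x_1,\dots,x_j,y$ be distinct points outside $a$, where $1\le j\le k$. For $a\subseteq a'\subseteq\neg y$ we have
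\[
\log\Phi[a',y]=\log\varphi(a')-\log\varphi(a'\cup y).
\]
Hence, by \eqref{eq:rec} and \eqref{eq:join},
\[
D_{j+1}\log\varphi(a;x_1,\dots,x_j,y)=D_j\log\Phi\big([a,y];[x_1,y],\dots,[x_j,y]\big)\ge0.
\]
By Remark \ref{rem:atoms} this proves the first claim. Its case $k=1$ is one half of the second.

Conversely, let $\varphi$ be log-$2$-alternating, and put $u(a,c)=\varphi(a)/\varphi(a\vee c)$ when $\varphi(a\vee c)>0$. Let $a\le a'$ and $c'\le c$. If $\varphi(a)=0$, then $u(a,c)=0$. Otherwise $u(a,c)\le u(a,c')\le u(a',c')$, where the second inequality is $D_2\log\varphi(a;a',c')\ge0$. So Lemma \ref{lem:tools}(i) applies.
\end{proof}

\begin{theorem}\label{thm:largest}
The class $\cL$ has the ratio property, and it contains every class of capacities that has the ratio property.
\end{theorem}
\begin{proof}
Let $\cK$ have the ratio property. By Proposition \ref{prop:cost} and induction on $k$, all its members are log-$k$-alternating. So $\cK\subseteq\cL$.

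Now let $\varphi\in\cL$. By Lemma \ref{lem:tools}(ii) we may assume that $\bA=2^\Omega$ is finite. Take weights $w$ as in Lemma \ref{lem:L}. Let $\Sigma_X$ be the set of orders that have $X$ as an initial segment, and put
\[
\Phi(t)=\prod_{X:\ \Sigma_X\cap t=\emptyset}w(X).
\]
Since $\Sigma_\Omega=\Lin(\Omega)$, Lemma \ref{lem:L} gives $\Phi\in\cL$. If $a\ne\emptyset$, then $\Sigma_X$ misses $[a,c]$ exactly when $X$ misses $a$ and meets $c$. Therefore $\Phi[a,c]\,\varphi(a\cup c)=\varphi(a)$. For $a=\emptyset$ both sides of this equation vanish.
\end{proof}

In particular every plausibility function lies in $\cL$. The class is strictly larger, since it contains the square of every probability.

\subsection{Classes closed under mixing}

Say that $\cK$ is \emph{closed under mixing with probabilities} if $(1-\eps)P+\eps\varphi\in\cK$ whenever $\varphi\in\cK$, $P$ is a probability on the same algebra, and $0<\eps<1$. Every convex class that contains the probabilities is of this kind.

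\begin{theorem}\label{thm:convex}
Let $\cK$ be closed under mixing with probabilities and have the ratio property. Then every member of $\cK$ defined on an algebra with more than four elements is a plausibility function.
\end{theorem}
\begin{proof}
The restrictions of members of $\cK$ to finite subalgebras form a class with the same two properties, because a probability on a finite subalgebra extends to the whole algebra. If $|A|>4$, every finite subset of $A$ lies in a finite subalgebra with at least three atoms. So we may assume that all algebras are finite. Each of the following steps is proved for every $\varphi\in\cK$. We write $2^\Omega$ for its domain and $m$ for its mass.

\smallskip\noindent\emph{Step 1: $m(X)\ge0$ for $X\ne\Omega$.}
Let $X=\{x_1,\dots,x_j\}$, $a=\Omega\setminus X$ and $z\in a$. Let $\delta_z$ be the point mass at $z$. By Theorem \ref{thm:largest}, $\varphi_\eps=(1-\eps)\delta_z+\eps\varphi$ lies in $\cL$. On supersets of $a$ we have $\log\varphi_\eps=\eps(\varphi-1)+O(\eps^2)$. So by \eqref{eq:mass}
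\[
0\le D_j\log\varphi_\eps(a;x_1,\dots,x_j)=\eps\,m(X)+O(\eps^2).
\]

\smallskip
From now on let $|\Omega|\ge3$, let $b$ be the complement of a point, and put $s=m(b)+m(\Omega)$. Let $\Phi\in\cK$ be a ratio extension of $\varphi$, with mass $M$. For a non-empty $\Sigma\subseteq\Lin(\Omega)$ and $c\ne\emptyset$, let $F_c(\Sigma)$ be the set of points that are the first element of $c$ in some order from $\Sigma$. Then $\Sigma$ meets $(a\mid c)$ iff $F_c(\Sigma)$ meets $a$. By uniqueness of masses, if $\varphi(b)>0$ then
\begin{equation}\label{eq:three}
M\{F_b=b\}=\frac{s}{\varphi(b)},\qquad M\{F_\Omega=b\}=m(b),\qquad M\{F_\Omega=\Omega\}=m(\Omega),
\end{equation}
where $M\{\cdots\}$ is the total mass of the indicated family of sets $\Sigma$. The second and third families are disjoint, and both are contained in the first.

\smallskip\noindent\emph{Step 2: $s\ge0$.}
Replacing $\varphi$ by its average with the uniform probability halves $s$, since $|b|\ge2$. So we may assume $0<\varphi(b)<1$. Remove the second and third families in \eqref{eq:three} from the first. What remains does not contain $\Lin(\Omega)$. By Step 1 applied to $\Phi$, its mass $s/\varphi(b)-s$ is non-negative. Hence $s\ge0$.

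\smallskip\noindent\emph{Step 3: $m(\Omega)\ge0$.}
Suppose $\varphi(b)>0$, and remove only the second family from the first. Fix an order $\omega$. What remains contains both $\Lin(\Omega)$ and $\Lin(\Omega)\setminus\{\omega\}$, because every point begins at least two orders. By Step 2 applied to $\Phi$, these two sets have non-negative total mass. By Step 1 all other sets have non-negative mass. Hence $s\ge\varphi(b)m(b)$.

For arbitrary $\varphi\in\cK$, apply this inequality to $(1-\eps)\delta_x+\eps\varphi$ with $x\in b$, and divide by $\eps$. We obtain $s\ge(1-\eps+\eps\varphi(b))\,m(b)$. Letting $\eps\to0$ gives $s\ge m(b)$, that is, $m(\Omega)\ge0$.
\end{proof}

The restriction on size is necessary: if $|A|=4$, then $\cC(\bA)\cong\bA$ and every capacity is its own ratio extension.

\begin{corollary}
None of the following classes has the ratio property: the $k$-alternating capacities for a finite $k\ge1$, the upper envelopes of sets of probabilities, the lower envelopes of such sets, and the belief functions.
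\end{corollary}
\begin{proof}
Each class is closed under mixing with probabilities. Each has a member, on at least three points, that is not a plausibility function. For the first take $\vartheta_{k+1}$. For the second take $\vartheta_2$, the upper envelope of the uniform probabilities on the three pairs. For the last two take the capacity that vanishes on every proper subset.
\end{proof}

\section{The generalised Bayes rule}\label{sec:bayes}

There is a second standard way to generalise the right-hand side of \eqref{eq:FGH}. It comes from conditioning all the probabilities dominated by $\varphi$ and taking the upper envelope \cite{Dempster,FH,Jaffray}.

\begin{definition}
A \emph{Bayes extension} of a capacity $\varphi$ on $\bA$ is a capacity $\Phi$ on $\cC(\bA)$ such that, for disjoint $a,c$,
\begin{equation}\label{eq:bayes}
\Phi[a,c]=\frac{\varphi(a)}{\varphi(a)+1-\varphi(\neg c)}
\end{equation}
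whenever the denominator is positive. A class $\cK$ has the \emph{Bayes property} if every member of $\cK$ has a Bayes extension in $\cK$.
\end{definition}

For a fixed antecedent this rule preserves $k$-alternation for every $k$ \cite{SW}. One might therefore expect the $k$-alternating capacities to have the Bayes property for every $k$. We show that this is so only at the two ends of the scale.

\begin{proposition}\label{prop:bayes}
The plausibility functions have the Bayes property.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:tools}(ii) we may assume that $\bA=2^\Omega$ is finite. Fix $\omega_0\in\Lin(\Omega)$. For a word $x\in\Omega^r$, let $\omega(x)$ be the order obtained by writing $x$, then $\omega_0$, and keeping first occurrences. Then
\begin{equation}\label{eq:word}
\omega(x_1\dots x_r)\in[a,c]\iff x_1\in a,\ \text{ or }\ x_1\notin c\text{ and }\omega(x_2\dots x_r)\in[a,c].
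\end{equation}
Let $X_1,X_2,\dots$ be independent random sets distributed according to the mass of $\varphi$. Let $\Phi_r$ be the plausibility function of the random set $\omega(X_1\times\dots\times X_r)$. The probability that $X_1$ misses $a$ and meets $\neg c$ is $d=\varphi(\neg c)-\varphi(a)$. So \eqref{eq:word} gives
\begin{equation}\label{eq:geom}
\Phi_r[a,c]=\varphi(a)+d\,\Phi_{r-1}[a,c].
\end{equation}
If $d<1$, then $\Phi_r[a,c]$ tends to $\varphi(a)/(1-d)$, which is \eqref{eq:bayes}. Any limit point of the sequence $\Phi_r$ is therefore a plausibility function and a Bayes extension.
\end{proof}

The converse rests on two constructions. The \emph{direct sum} of capacities $\varphi_1,\varphi_2$ with weight $0<\eps<1$ is the capacity $(a_1,a_2)\mapsto\eps\varphi_1(a_1)+(1-\eps)\varphi_2(a_2)$ on the product algebra. For set functions $f_1,f_2$ on finite sets $E,G$, with masses $m_1,m_2$, let $f_1\otimes f_2$ be the set function on $E\times G$ with mass $m_1(X)m_2(Y)$ on each rectangle $X\times Y$ and mass $0$ elsewhere. The operation $\otimes$ is bilinear and associative. Below, set functions vanish at $\emptyset$, and union-preserving maps send $\emptyset$ to $\emptyset$.

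The key fact is that a Bayes extension of a direct sum contains, to first order in $\eps$, a product of the summands.

\begin{lemma}\label{lem:product}
Let $k\ge2$, and let $\varphi_1,\varphi_2$ be capacities on finite sets $E,G$. Suppose that, for each weight $\eps$, their direct sum has a $k$-alternating Bayes extension $\Phi_\eps$. Then there is a union-preserving map $h:2^{E\times G}\to\cC(2^E\times2^G)$ such that, along some sequence $\eps\to0$, the functions $\eps^{-1}\Phi_\eps\circ h$ converge to a $k$-alternating capacity $\Psi$ with
\[
\Psi(N\times T)=\varphi_1(N)\,\varphi_2(T)\qquad(N\subseteq E,\ T\subseteq G).
\]
If $k\ge3$, then $\Psi=\varphi_1\otimes\varphi_2$.
\end{lemma}

\begin{lemma}\label{lem:powers}
If a class $\cF$ of monotone set functions on finite sets is closed under $\otimes$, then all its members are completely alternating.
\end{lemma}

Both lemmas are proved in Appendix \ref{app:bayes}.

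\begin{theorem}\label{thm:bayes}
The plausibility functions form the largest class of $3$-alternating capacities that is closed under direct sums and has the Bayes property.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:bayes} they form such a class. Let $\cK$ be another. Passing to restrictions to finite subalgebras preserves the hypotheses, so assume that all algebras are finite. Let $\cF$ consist of the pointwise limits of functions $\lambda\,\varphi\circ h$, where $\lambda>0$, $\varphi\in\cK$, and $h$ is a union-preserving map between finite power sets. The class $\cF$ contains $\cK$ and its members are monotone. It is closed under positive multiples, limits, and composition with union-preserving maps.

By Lemma \ref{lem:product}, $\varphi_1\otimes\varphi_2\in\cF$ for $\varphi_1,\varphi_2\in\cK$. For union-preserving $h_1,h_2$ we have
\[
(\varphi_1\circ h_1)\otimes(\varphi_2\circ h_2)=(\varphi_1\otimes\varphi_2)\circ h,\qquad h(Z)=\bigcup_{(x,y)\in Z}h_1(x)\times h_2(y).
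\]
Indeed, by bilinearity it suffices to take each $\varphi_i$ with unit mass on one set $X_i$. Both sides then indicate whether $Z$ contains a pair $(x,y)$ such that $h_1(x)$ meets $X_1$ and $h_2(y)$ meets $X_2$. By bilinearity and continuity, $\cF$ is thus closed under $\otimes$. Now apply Lemma \ref{lem:powers}.
\end{proof}

\begin{corollary}\label{cor:bayes}
The class of $k$-alternating capacities has the Bayes property iff $k=1$ or $k=\infty$.
\end{corollary}
\begin{proof}
The right-hand side of \eqref{eq:bayes} satisfies the conditions of Lemma \ref{lem:tools}(i), which settles $k=1$. The case $k=\infty$ is Proposition \ref{prop:bayes}. For $3\le k<\infty$ use Theorem \ref{thm:bayes} and Example \ref{ex:theta}.

For $k=2$, let $r_1$ and $r_2$ be the rank functions of the V\'amos matroid and of the uniform matroid $U_{2,3}$. B\'erczi et al.\ \cite[Corollary 3.17]{BGILMS}, strengthening a theorem of Las Vergnas \cite{LV}, prove that no submodular function $g$ on the product of the two ground sets satisfies $g(N\times T)=r_1(N)r_2(T)$ for all $N,T$. After normalisation $r_1$ and $r_2$ are $2$-alternating capacities. By Lemma \ref{lem:product}, one of their direct sums has no $2$-alternating Bayes extension.
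\end{proof}

\begin{remark}\label{rem:linear}
In Theorem \ref{thm:bayes} one cannot replace $3$ by $2$. Given subspaces $V_x$, $x\in\Omega$, which span a finite-dimensional real space $V\neq0$, put $V_a=\sum_{x\in a}V_x$ and $\varphi(a)=\dim V_a/\dim V$. The pointwise limits of these capacities, on finite sets $\Omega$, form a class of $2$-alternating capacities closed under direct sums. Three lines in a plane give $\vartheta_2$, which is not a plausibility function.

This class has the Bayes property. Let $W_r(t)$ be the sum of the spaces $V_{x_1}\otimes\dots\otimes V_{x_r}$ with $\omega(x)\in t$, and put $\Phi_r(t)=\dim W_r(t)/(\dim V)^r$. Then $\Phi_r$ belongs to the class, and by \eqref{eq:word}
\[
W_r[a,c]=V_a\otimes V^{\otimes(r-1)}+V_{\neg c}\otimes W_{r-1}[a,c].
\]
Choosing a complement of $V_a$ in $V_{\neg c}$ and counting dimensions gives \eqref{eq:geom}. It remains to take limit points, first in $r$ and then in $\varphi$.
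\end{remark}

\section{Related work}\label{sec:related}

\subsection{Measures on algebras of conditionals}

The result closest to Theorem \ref{thm:main} is that of \cite{FGGS}, which proves (E1) and compatibility with subalgebras for conditional probabilities on finite algebras. Given that work, the additive case on infinite algebras is a short step. What Theorem \ref{thm:main} adds is the non-additive construction and the uniqueness. The description of the order between basic conditionals used in Lemma \ref{lem:tools}(i) is also in \cite{FGGS}.

In \cite{FGU}, a possibility measure on a finite algebra is extended to a possibility measure on $\cC(\bA)$, with conditioning defined by any continuous t-norm. Our results do not contain that one, since we treat only the product and $\mu_\varphi$ need not be a possibility measure when $\varphi$ is. In view of Lemma \ref{lem:L}, the existence half of Theorem \ref{thm:largest} amounts to multiplying possibilistic extensions. The new point is that nothing else is possible. Belief functions also occur in \cite{RFB}, in a different role: there they describe the probabilities of Lewis counterfactuals.

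\subsection{Random orders, random sets and products}

Formula \eqref{eq:product} is the Plackett--Luce distribution, and in that language \eqref{eq:FGH} goes back to Block and Marschak \cite{BM}. For positive $\varphi$, the law $\pi_\Omega$ is that of the ranking with ties of a Marshall--Olkin exponential vector \cite{MO} whose shock rates are the masses of $\varphi$. The layers in the proof of Lemma \ref{lem:unique} are a standard tool for conditional measures \cite{CS}, and the last step of that proof uses Dempster's representation by a multivalued mapping \cite{Dempster}. The weights of Lemma \ref{lem:L} resemble the weights of evidence that Shafer \cite{Shafer} extracts from the commonality function.

Proposition \ref{prop:bayes} applies the product construction of \cite{vF,GN} to random sets. Restricted to one antecedent, it recovers the theorem of Fagin and Halpern \cite{FH} and Jaffray \cite{Jaffray} that the generalised Bayes rule preserves belief functions. Products of submodular and of completely alternating functions are studied in \cite{BGILMS}, without reference to conditioning.

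\section{Conclusions and future work}\label{sec:conclusion}

The theorem of \cite{FGH} needs neither finiteness nor positivity, and additivity can be weakened to complete alternation. In this generality the extension is forced by compatibility with embeddings. Beyond the four-element algebra, no further weakening is possible for classes closed under mixing with probabilities, and for arbitrary classes the limit is $\cL$.

We leave three questions open. By Proposition \ref{prop:cost}, a capacity that admits $r$ successive ratio extensions is log-$(r+1)$-alternating; we have proved the converse only for $r=1$ and for an infinite sequence of extensions. Next, Remark \ref{rem:linear} suggests describing all classes of $2$-alternating capacities with the Bayes property. Finally, our setting is finitary, and we have not considered continuity with respect to countable joins.

\appendix
\section{Proofs}

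\subsection{Proofs from Section \ref{sec:canonical}}\label{app:canonical}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
(i) We use induction on $|c|$. The case $b=\emptyset$ is trivial, so let $b\neq\emptyset$. The chain rule says that $\varphi(a\mid c)=\varphi(b\mid c)\varphi(a\mid b)$ for $a\subseteq b$. Taking masses on $2^b$ gives
\[
\sum_{X\cap b=Y}m_c(X)=\varphi(b\mid c)\,m_b(Y)\qquad(\emptyset\ne Y\subseteq b).
\]
The sets $X$ that miss $b$ have total mass $1-\varphi(b\mid c)$. Given the first block $X$ of $\sigma$, the remaining blocks have law $\pi_{c\setminus X}$. By induction their trace on $b\setminus X$ has law $\pi_{b\setminus X}$. So the probability that $\sigma|_b=(Y_1,\dots,Y_s)$ is
\[
(1-\varphi(b\mid c))\,\pi_b(Y_1,\dots,Y_s)+\varphi(b\mid c)\,m_b(Y_1)\,\pi_{b\setminus Y_1}(Y_2,\dots,Y_s)=\pi_b(Y_1,\dots,Y_s).
\]

(ii) We use induction on $|b|$, the case $b=\emptyset$ being trivial. The first block $Y=q(X_1)$ of $q_*\sigma$ meets $a$ with probability $\varphi(ha\mid hb)$. So its law is the mass of $\varphi^h(\cdot\mid b)$. The remaining blocks of $q_*\sigma$ are obtained by applying $q_*$ to the trace of $(X_2,\dots,X_r)$ on $h(b\setminus Y)$, which is a subset of $hb\setminus X_1$. Given $X_1$, that trace has law $\pi_{h(b\setminus Y)}$ by (i). By induction its image has law $\pi'_{b\setminus Y}$, as required.
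\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
All algebras in this proof are finite. Let $\varphi$ be a conditional plausibility on $2^\Omega$. Put $\Omega_0=\Omega$. While $\Omega_j\ne\emptyset$, let $\Omega_{j+1}$ consist of the points of $\Omega_j$ that lie in no set of positive $m_{\Omega_j}$-mass. The \emph{layers} $\Omega_j\setminus\Omega_{j+1}$ are non-empty and partition $\Omega$. If $j$ is the index of the first layer that meets $b$, then $b\subseteq\Omega_j$ and $\varphi(b\mid\Omega_j)>0$, so
\begin{equation}\label{eq:layers}
\varphi(a\mid b)=\frac{\varphi(a\cap b\mid\Omega_j)}{\varphi(b\mid\Omega_j)}.
\end{equation}
In particular, a conditional probability is determined by its ordered list of layers and a positive probability on each layer. Conversely, any such data define through \eqref{eq:layers} a conditional probability with those layers.

Let $\rho$ be an extension rule. We show in three steps that its values are forced.

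\medskip\noindent\emph{Step 1: conditional probabilities.}
Let $P$ be a conditional probability on $\bA=2^\Omega$. Let $\Sigma$ be a random set of orders whose law is the mass of $\rho_P$. For distinct points $x,y$, the complementary sets $[x,y]$ and $[y,x]$ have plausibilities adding up to $1$. So almost surely $\Sigma$ meets only one of them. Thus $\Sigma$ is almost surely a singleton, and $\rho_P$ is additive.

We claim that if $\bB$ is a subalgebra of $\bA$, $b$ is an atom of $\bB$, $t\in\cC(\bB)$ and $a\subseteq b$, then
\begin{equation}\label{eq:split1}
\rho_P(t\sqcap(a\mid b))=\rho_P(t)\,P(a\mid b).
\end{equation}
This is clear if $P(a\mid b)\in\{0,1\}$. Let $Q$ be the restriction of $P$ to $\bB$, and let $\bB^{(r)}$ arise from $\bB$ by splitting $b$ into atoms $b_1,\dots,b_r$. Given positive $s_1,\dots,s_r$ with sum $1$, exactly one conditional probability on $\bB^{(r)}$ extends $Q$ and gives each $(b_i\mid b)$ the value $s_i$. Indeed, the $b_i$ must lie in a single layer, so the extension is obtained by dividing the weight of $b$ among them in the proportions $s_i$.

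By the case $r=2$ and (E2), there is a function $g:(0,1)\to[0,1]$ with the following property. For every conditional probability $P'$ extending $Q$ to a larger algebra, and every $a\le b$ with $P'(a\mid b)=s\in(0,1)$, we have $\rho_{P'}(t\sqcap(a\mid b))=g(s)$. Additivity in the cases $r=3$ and $r=2$ gives
\[
g(s+s')=g(s)+g(s')\quad(s+s'<1),\qquad g(s)+g(1-s)=\rho_Q(t).
\]
A non-negative solution of the first equation is monotone, hence linear. So $g(s)=s\,\rho_Q(t)$, which proves \eqref{eq:split1}.

Given an order $x_1\dots x_n$, apply \eqref{eq:split1} for $i=1,\dots,n$, with $\bB$ generated by $x_1,\dots,x_{i-1}$, with $b=\{x_i,\dots,x_n\}$ and with $a=x_i$. This shows that $\rho_P$ is given by \eqref{eq:product}.

\medskip\noindent\emph{Step 2: outer measures of conditional probabilities.}
Let $P$ be a conditional probability on $\bB_0$, whose atoms we call \emph{cells}. On any algebra $\bA$ containing $\bB_0$ define
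\[
P^{\bA}(a\mid b)=P(\overline{a\wedge b}\mid\overline b),
\]
where $\overline b$ is the join of the cells that meet $b$. This is a conditional plausibility. Indeed, $P^{\bA}(\cdot\mid b)$ has mass $P(X\mid\overline b)$ on $X\wedge b$ for each cell $X$ that meets $b$, and the chain rule is inherited from $P$. If $\bB_0\subseteq\bB\subseteq\bA$, the restriction of $P^{\bA}$ to $\bB$ is $P^{\bB}$.

Let $\varphi=P^{\bA}$ with $\bA=2^\Omega$, and let $\Sigma$ be a random set of orders whose law is the mass of $\rho_\varphi$. By (E2) and Step 1, almost surely all orders in $\Sigma$ induce the same order $\tau$ on the cells, and $\tau$ has law $\mu_P$. Regard $\tau$ as an ordered partition of $\Omega$. We show that $\Sigma=L(\tau)$ almost surely, which determines $\rho_\varphi$.

Let $x,y$ be points of different cells $X,Y$. We have $[y,X]\subseteq[y,x]$, and by (E1) both sets have plausibility $P(Y\mid X\cup Y)$. So, almost surely, if $\Sigma$ meets $[y,x]$ then it meets $[y,X]$, and then $Y$ precedes $X$ in $\tau$. Hence $\Sigma\subseteq L(\tau)$ almost surely.

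For the converse we claim that if $\bB_0\subseteq\bB\subseteq\bA$, $b$ is an atom of $\bB$, $t\in\cC(\bB)$ and $\emptyset\ne a\subseteq b$, then
\begin{equation}\label{eq:split2}
\rho_\varphi(t\sqcap(a\mid b))=\rho_\varphi(t).
\end{equation}
We may assume $a\ne b$. Let $\gamma$ be the left-hand side, and let $\psi=P^{\bB^{(3)}}$. Take $a'$ in $\bB^{(3)}$ with $\bot<a'<b$. There is an isomorphism from the algebra generated by $\bB$ and $a$ onto the algebra generated by $\bB$ and $a'$ which fixes $\bB$ and sends $a$ to $a'$. It carries $\varphi$ to $\psi$. So (E2) gives $\rho_\psi(t\sqcap(a'\mid b))=\gamma$ for all such $a'$, and also $\rho_\psi(t)=\rho_\varphi(t)$. Submodularity, applied to $t\sqcap(b_1\vee b_2\mid b)$ and $t\sqcap(b_1\vee b_3\mid b)$, yields $\rho_\varphi(t)+\gamma\le2\gamma$. Together with monotonicity this proves \eqref{eq:split2}.

Now fix an order $\tau_0$ on the cells and an order $\omega=x_1\dots x_n$ in $L(\tau_0)$. Let $t_0\in\cC(\bB_0)$ be the atom $\tau_0$. Put $t_i=t_{i-1}\sqcap(x_i\mid c_i)$, where $c_i$ is the cell of $x_i$ with $x_1,\dots,x_{i-1}$ removed. Apply \eqref{eq:split2} with $\bB$ generated by $\bB_0$ and $x_1,\dots,x_{i-1}$. This gives $\rho_\varphi(t_i)=\rho_\varphi(t_{i-1})$ for every $i$. We have $t_n\subseteq t_0$ and $t_n\cap L(\tau_0)=\{\omega\}$, and almost surely $\Sigma\subseteq L(\tau)$. Therefore
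\[
\Pr(\omega\in\Sigma)=\rho_\varphi(t_n)=\rho_\varphi(t_0)=\Pr(\tau=\tau_0).
\]
Since $\omega\in\Sigma$ implies $\tau=\tau_0$, it follows that $L(\tau)\subseteq\Sigma$ almost surely.

\medskip\noindent\emph{Step 3: the general case.}
Let $\varphi$ be any conditional plausibility on $2^\Omega$. Put
\[
I=\{(j,X):m_{\Omega_j}(X)>0\},\qquad\Omega^*=\{(j,X,x):(j,X)\in I,\ x\in X\}.
\]
Let $P$ be the conditional probability on $2^I$ whose $j$-th layer consists of the pairs $(j,X)$, with weights $m_{\Omega_j}(X)$. The projections of $\Omega^*$ to $I$ and to $\Omega$ are onto. The first embeds $2^I$ in $\bA^*=2^{\Omega^*}$, and the second gives an embedding $h:2^\Omega\to\bA^*$.

For $b\subseteq\Omega$, the cells that meet $hb$ are the pairs $(j,X)$ with $X\cap b\ne\emptyset$. Their total weight in layer $j$ is $\varphi(b\mid\Omega_j)$, and this is positive iff $b$ meets $\Omega_j\setminus\Omega_{j+1}$. So \eqref{eq:layers} gives $\varphi=(P^{\bA^*})^h$. By (E2) and Step 2, $\rho_\varphi$ is determined.
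\end{proof}

Step 1 uses only conditional probabilities, and only positive ones if $P$ is positive. So the extensions of \cite{FGH} and \cite{FGGS} are already characterised by (E1) and (E2) within their own domains.

\subsection{Proofs from Section \ref{sec:ratio}}\label{app:ratio}

\begin{proof}[Proof of Lemma \ref{lem:L}]
(i)$\Rightarrow$(ii). Let $X=\{x_1,\dots,x_j\}$. If $\varphi(\neg X)=0$ put $w(X)=0$. Otherwise put
\[
w(X)=\exp\big(-D_j\log\varphi(\neg X;x_1,\dots,x_j)\big)\in(0,1].
\]
If $\varphi(a)=0$, the product in (ii) contains the factor $w(\neg a)=0$. If $\varphi(a)>0$, then on the non-empty subsets of $\neg a$ the function $\log w$ is the M\"obius transform of $Y\mapsto\log\varphi(\neg Y)$, which vanishes at $\emptyset$. Inversion gives the formula.

(ii)$\Rightarrow$(iii). Let $\Pi_X$ be the possibility measure with value $1$ at the points of $X$ and $w(X)$ at the other points. Then $\varphi=\prod_X\Pi_X$.

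(iii)$\Rightarrow$(i). The class $\cL$ is closed under products, so consider one possibility measure $\Pi$, and let $\Pi(a)>0$. The inclusion--exclusion identity for maxima and minima gives
\[
D_j\log\Pi(a;b_1,\dots,b_j)=\min_i\log\Pi(a\cup b_i)-\log\Pi(a)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tools}]
(i) Put $\Phi(t)=\sup\{u(a,c):[a,c]\le t\}$. It suffices to show that $[a,c]\le[a',c']$ implies $u(a,c)\le u(a',c')$. This is clear if $a=\bot$ or $c'=\bot$. Otherwise work in a finite subalgebra, and take any points $x\in a$ and $y\in c'$. Orders that begin with $x$ lie in both conditionals, and orders that begin with $y$ lie in neither. So $x\ne y$. An order beginning with $xy$ shows that $x\in a'$, and an order beginning with $yx$ shows that $y\in c$. Thus $a\le a'$ and $c'\le c$, and the hypothesis applies.

(ii) For a finite subalgebra $\bB$, let $S_{\bB}$ be the set of maps $\cC(\bA)\to[0,1]$ whose restriction to $\cC(\bB)$ lies in $\cK$ and realises $u$. It is non-empty and closed in the product topology. For $\cK=\cL$ closedness follows from Lemma \ref{lem:L}(ii), which presents the members of $\cL$ on a finite algebra as a continuous image of a cube. The sets $S_{\bB}$ decrease as $\bB$ grows, so by compactness they have a common point. This point realises $u$. It lies in $\cK$, because membership of $\cK$ is tested on finite subalgebras.
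\end{proof}

\subsection{Proofs from Section \ref{sec:bayes}}\label{app:bayes}

\begin{proof}[Proof of Lemma \ref{lem:product}]
Take $E,G$ disjoint and put $\Omega=E\cup G$. Let $H=(E\mid\top)$ be the set of orders that begin in $E$, and let $H^c$ be its complement. By \eqref{eq:bayes}, $\Phi_\eps(a\mid\top)$ is the value of the direct sum at $a$. So $\Phi_\eps(H)=\eps$ and $\Phi_\eps(H^c)=1-\eps$. For every $t$, submodularity gives
\begin{align*}
\Phi_\eps(t)+\Phi_\eps(H^c)&\ge\Phi_\eps(t\cup H^c)+\Phi_\eps(t\setminus H),\\
\Phi_\eps(t\cup H^c)+\Phi_\eps(H)&\ge1+\Phi_\eps(t\cap H).
\end{align*}
Adding these and using subadditivity, we get
\begin{equation}\label{eq:sep}
\Phi_\eps(t)=\Phi_\eps(t\cap H)+\Phi_\eps(t\setminus H).
\end{equation}
The functions $t\mapsto\eps^{-1}\Phi_\eps(t\cap H)$ are $k$-alternating capacities. Along some sequence $\eps\to0$ they converge to a $k$-alternating capacity $\Psi_0$.

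Fix $N\subseteq E$ and $T\subseteq G$, and write $u=\varphi_1(N)$ and $v=\varphi_2(T)$. Consider
\[
t_1=[T,\Omega\setminus(N\cup T)],\qquad t_2=[N\cup T,G\setminus T]=[N,G]\cup(T\mid G).
\]
By \eqref{eq:bayes},
\[
\Phi_\eps(t_1)=\frac{(1-\eps)v}{1-\eps u},\qquad
\Phi_\eps(t_2)=\frac{\eps u+(1-\eps)v}{1-\eps+\eps u}.
\]
Both $t_1\setminus H$ and $t_2\setminus H$ equal $(T\mid\top)$, which has value $(1-\eps)v$. So \eqref{eq:sep} gives
\[
\Psi_0(t_1)=uv,\qquad\Psi_0(t_2)=u+v-uv.
\]
The cases $N=\emptyset$ and $T=\emptyset$ of the second formula read $\Psi_0(T\mid G)=v$ and $\Psi_0[N,G]=u$. Also $\Psi_0(N\mid\top)=u$. Since $(N\mid\top)\subseteq[N,G]$ and the two sets have the same value, submodularity gives
\[
\Psi_0\big((N\mid\top)\cup(T\mid G)\big)=\Psi_0(t_2)=u+v-uv.
\]
By submodularity again, $\Psi_0\big((N\mid\top)\cap(T\mid G)\big)\le uv$. Equality holds, because this intersection contains $t_1\cap H$.

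For $Z\subseteq E\times G$, let $h(Z)$ be the set of orders in $H$ for which the pair formed by the first element and the first element of $G$ lies in $Z$. Then $\Psi=\Psi_0\circ h$ is a $k$-alternating capacity, it is the limit of $\eps^{-1}\Phi_\eps\circ h$, and
\begin{equation}\label{eq:cross}
\Psi(N\times T)=uv,\qquad\Psi\big((N\times G)\cup(E\times T)\big)=u+v-uv.
\end{equation}

Now let $k\ge3$, and let $M$ be the mass of $\Psi$. Fix $(x,y)\in E\times G$. For $S\subseteq E\times G$ put
\[
d(S)=D_2\Psi\big(S\cup\{(x,y)\};\ \{x\}\times G,\ E\times\{y\}\big).
\]
By \eqref{eq:cross}, $d(\emptyset)=0$. We have $d(S)\ge0$, and $d(\emptyset)-d(S)\ge0$ by \eqref{eq:rec} and $3$-alternation. So $d$ vanishes identically.

Call $Z$ \emph{bad} if it meets both $\{x\}\times G$ and $E\times\{y\}$ but does not contain $(x,y)$. By \eqref{eq:mass}, $d(S)$ is the total mass of the bad sets disjoint from $S$. M\"obius inversion shows that every bad set has mass $0$. A set that is not a rectangle is bad for some $(x,y)$, so $M$ is carried by the rectangles. The first equation of \eqref{eq:cross} becomes
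\[
\sum_{X\cap N\ne\emptyset}\ \sum_{Y\cap T\ne\emptyset}M(X\times Y)=\varphi_1(N)\,\varphi_2(T).
\]
By uniqueness of masses in each variable, $M(X\times Y)=m_1(X)m_2(Y)$, where $m_i$ is the mass of $\varphi_i$. That is, $\Psi=\varphi_1\otimes\varphi_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:powers}]
We show by induction on $k$ that all members of $\cF$ are $k$-alternating. The case $k=1$ is the hypothesis. Assume the claim for $k$. Let $f\in\cF$ be defined on $2^E$, and let $x_1,\dots,x_k,y$ be distinct points outside $a\subseteq E$. Put
\[
\alpha=D_kf(a\cup y;x_1,\dots,x_k),\qquad\beta=D_{k+1}f(a;x_1,\dots,x_k,y).
\]
By Remark \ref{rem:atoms} it suffices to prove $\beta\ge0$. Suppose $\beta<0$. By \eqref{eq:rec}, $\alpha+\beta=D_kf(a;x_1,\dots,x_k)\ge0$, so $\alpha>0$.

Let $R\subseteq E^r$ be the set of words that contain a letter from $a$ or at least two occurrences of $y$. Let $\bar x_i$ be the constant word with letter $x_i$. A box $X_1\times\dots\times X_r$ contains $\bar x_1,\dots,\bar x_k$ and misses $R$ exactly when every factor contains $x_1,\dots,x_k$ and misses $a$, and at most one factor contains $y$. By \eqref{eq:mass},
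\[
D_kf^{\otimes r}(R;\bar x_1,\dots,\bar x_k)=\alpha^r+r\,\alpha^{r-1}\beta.
\]
This is negative for large $r$. But $f^{\otimes r}\in\cF$ is $k$-alternating, a contradiction.
\end{proof}

\end{document}
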